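\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\lc}{\lambda_{cr}}
\newcommand{\cF}{\mathcal{F}}

\title{On the bifurcation diagram of dynamic cavitation\\
and the critical dimension for the precursor shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the radial self-similar entropy solutions that open a cavity in a uniformly stretched compressible elastic body with softening response. In every dimension $d\ge2$ such a solution exists if and only if the stretch exceeds the critical stretch of equilibrium elasticity, and it is then unique. Miroshnikov and Tzavaras proved that for $d=2,3$ a shock always precedes the cavity, and left $d\ge4$ undecided. We show that their statement fails in every dimension $d\ge4$: slow cavities carry no shock and, if stress free, conserve energy. For $d=2,3$ we find the leading asymptotics of the shock strength. For $d\ge4$ and their class of stored energies we determine when the shock returns at large stretch. It may return for good, never appear, or appear and disappear infinitely often.
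\end{abstract}

\section{Introduction}

A hyperelastic body of unit density and stored energy $W$ moves according to
\begin{equation}\label{pde}
y_{tt}-\operatorname{div}\frac{\partial W}{\partial F}(\nabla y)=0,\qquad y:\RR^d\times\RR_+\to\RR^d .
\end{equation}
If the body is isotropic, then $W(F)=\Phi(v_1,\dots,v_d)$ is a symmetric function of the principal stretches. For radial motions $y=w(R,t)\,x/R$, $R=|x|$, the system becomes
\begin{equation}\label{rad}
w_{tt}=\partial_R\Phi_1+\frac{d-1}{R}(\Phi_1-\Phi_2),
\end{equation}
with $\Phi_i=\partial\Phi/\partial v_i$ evaluated at $(w_R,w/R,\dots,w/R)$. Each uniform stretch $w=\lambda R$ is a solution. The cavitation problem asks for other solutions with the same data and with $w(0,t)>0$.

In equilibrium the answer is due to Ball \cite{Ball}: a radial solution with a cavity exists precisely when $\lambda$ exceeds a critical value $\lc$. See also \cite{Siv,Stuart} for the static theory. Pericak-Spector and Spector \cite{PS1,PS2} constructed dynamic solutions of the form
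\begin{equation}\label{ansatz}
w(R,t)=t\,\varphi(R/t),\qquad \varphi(0)=\varphi_0>0,\qquad \varphi(s)=\lambda s\ \text{ for large } s,
\end{equation}
for sufficiently large $\lambda$, and showed that the shock running ahead of the cavity lowers the energy. The survey \cite{GMT} states their result as existence above a critical stretch. The resulting non-uniqueness is re-examined in \cite{GT}.

The work closest to ours is that of Miroshnikov and Tzavaras \cite{MT}. For stored energies
\begin{equation}\tag{H}\label{H}
\Phi=\sum_{i=1}^d g(v_i)+h(v_1\cdots v_d),\qquad g''>0\ge g''',\quad h''>0>h''',
\end{equation}
subject to growth conditions, they associate a stretch $\lambda$ with each cavity speed $\varphi_0$ and prove two main results. If $d=2,3$, the solution always contains a shock \cite[Thm 4.2]{MT}; they point out that the argument does not reach $d\ge4$. If $\varphi_0\to0$, then $\lambda\to\lc$ \cite[Thm 5.7]{MT}; the rest of the bifurcation curve is computed numerically.

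Our aim is to settle the question of the shock in all dimensions and to determine the entire bifurcation curve. We work under structural hypotheses on $\Phi$ which include the energies of \cite{MT} and also energies depending on all products of the stretches. The results are as follows.

First, among all locally Lipschitz profiles \eqref{ansatz} obeying the entropy inequality, there is no solution for $\lambda\le\lc$ and exactly one for each $\lambda>\lc$. Under one more inequality, which holds for \eqref{H}, the map $\lambda\mapsto\varphi_0$ is an increasing homeomorphism of $(\lc,\infty)$ onto $(0,\infty)$ (Theorem \ref{thm:bif}). In view of \cite{PS1,PS2,MT}, the new points here are the exact range, the uniqueness and the monotonicity.

Second, \emph{the precursor shock is necessary if and only if $d\le3$}. As $\lambda\downarrow\lc$, the jump $j$ of the radial strain across the front satisfies
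\[
j\sim C_2\,\varphi_0^4\quad(d=2),\qquad \ln j\sim-C_3\,\varphi_0^{-3}\quad(d=3),\qquad j=0\quad(d\ge4),
\]
with explicit constants (Theorem \ref{thm:shock}). For $d\ge4$ this yields non-uniqueness for \eqref{pde} with exact conservation of energy. The laws for $d=2,3$ are elastic counterparts of those obtained by asymptotic methods by Lighthill \cite{Light} for a cylinder or sphere expanding slowly into a gas, a problem going back to Taylor \cite{Taylor}.

Third, one might expect that for $d\ge4$ a threshold separates shock-free solutions at small stretch from solutions with a shock at large stretch. This is false in general. Theorem \ref{thm:large} divides the energies \eqref{H} into three classes according to their behavior at large stretch. For example, if $d\ge4$ and
\begin{equation}\label{example}
W(F)=\tfrac12|F|^2+8(\det F-1)^2+\det F+\frac1{\det F},
\end{equation}
then no stress-free cavity is preceded by a shock, whatever its speed.

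Two observations drive the proofs. With the transverse stretch as independent variable, a device familiar from statics, the profile equations form a cooperative system in the sense of Kamke \cite{Kamke}. In addition, a weighted distance to the sonic surface obeys an exact linear equation. The latter refines a computation in the proof of \cite[Thm 4.2]{MT}.

Section \ref{sec:eq} contains the equations and hypotheses. In Section \ref{sec:cav} we construct the cavitating solutions and show that there are no others. Section \ref{sec:bif} treats the bifurcation diagram and Section \ref{sec:shock} the shock. The Appendix verifies the hypotheses for a class of stored energies and derives the energy balance.

\section{The equations of radial elasticity}\label{sec:eq}

Throughout, $d\ge2$ and $\Phi$ is symmetric and $C^3$. We write $\Phi(a,b)$, $\Phi_1(a,b)$, \dots\ for values at $(a,b,\dots,b)$, so that $\partial_b\Phi_1=(d-1)\Phi_{12}$ and $\partial_b\Phi_{11}=(d-1)\Phi_{112}$. Set
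\[
P(a,b)=\Phi_{12}+\frac{\Phi_1-\Phi_2}{a-b}.
\]
Since $\Phi_1=\Phi_2$ for $a=b$ and $\partial_a(\Phi_1-\Phi_2)=\Phi_{11}-\Phi_{12}$, the function $P$ is $C^1$ across the diagonal, and $P(b,b)=\Phi_{11}(b,b)$. Near the cavity we use the volume ratio $v=ab^{d-1}$ in place of $a$, and regard
\[
T=b^{1-d}\Phi_1,\qquad K=T_v=b^{2-2d}\Phi_{11},\qquad D=b^{-d}(bP-a\Phi_{11})
\]
as functions of $(v,b)$. Here $T$ is the radial Cauchy stress. The standing hypotheses are:
\begin{itemize}
\item[(A1)] $\Phi_{11}>0$, $\Phi_{111}<0$ and $P>0$ for all $a,b>0$.
\item[(A2)] There is a $C^2$ function $h$ with $h''>0$ such that, for $v$ in any compact subset of $(0,\infty)$ and $b\to\infty$, we have $T\to h'(v)$ and $K\to h''(v)$ uniformly, $K_v$ is bounded, and $|D|+|D_v|+|T_b|\le\omega(b)$ with $\int^\infty\omega\,db<\infty$.
\end{itemize}
Where indicated we also assume:
\begin{itemize}
\item[(A3)] $\displaystyle\Phi_{12}(b,b)+\frac{\Phi_1(a,b)-\Phi_2(a,b)}{a-b}\ge0$ for $a<b$.
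\end{itemize}
All three hold for the energies of \cite{MT}; see Section \ref{app:energies}.

Given a profile $\varphi(s)$, with $s=R/t$ and a dot denoting $d/ds$, put
\[
a=\dot\varphi,\qquad b=\frac\varphi s,\qquad u=b-a,\qquad U=su=w_t,\qquad q=\Phi_{11}-s^2,\qquad e=\tfrac12U^2+\Phi .
\]
Equation \eqref{rad} and the entropy inequality $e_t-R^{1-d}\partial_R(R^{d-1}w_t\Phi_1)\le0$ read
\begin{gather}
\dot M=-2sa-\frac{d-1}{s}(\Phi_1-\Phi_2),\qquad M:=\Phi_1-s^2a,\label{mom}\\
\frac{d}{ds}\big(se+U\Phi_1\big)\ge e-\frac{d-1}{s}\,U\Phi_1 .\label{ent}
\end{gather}
Where $a$ is $C^1$ and $q\neq0$, \eqref{mom} implies equality in \eqref{ent} and is equivalent to the first of the equations
\begin{equation}\label{ode}
\dot a=\frac{(d-1)Pu}{sq},\qquad \dot b=-\frac us,\qquad \dot U=-s\dot a=-\frac{(d-1)P}{sq}\,U .
\end{equation}

\begin{definition}\label{def}
Let $v_0>0$. A \emph{cavitating solution} with stretch $\lambda$ and cavity stress $h'(v_0)$ is a locally Lipschitz function $\varphi$ on $(0,\infty)$ such that:
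\begin{itemize}
\item[(i)] $\dot\varphi$ is positive and locally bounded away from zero, and \eqref{mom}, \eqref{ent} hold in distributions;
\item[(ii)] $\varphi(s)=\lambda s$ for large $s$;
\item[(iii)] $\varphi_0:=\varphi(0+)>0$, and $T\to h'(v_0)$ as $s\to0$, outside a null set.
\end{itemize}
We call $\varphi_0$ the cavity speed. The cavity is stress free if $h'(v_0)=0$.
\end{definition}

\section{The cavitating solution}\label{sec:cav}

\subsection{Orbits issuing from the cavity}

Where $u>0$ we may take $b$ as independent variable, and \eqref{ode} becomes
\begin{equation}\label{bsys}
-\frac{da}{db}=\frac{(d-1)P(a,b)}{\Phi_{11}(a,b)-s^2},\qquad -\frac{ds}{db}=\frac{s}{b-a}.
\end{equation}
The cavity lies at $b=\infty$. As in \cite{MT}, we write $s=\varphi_0\xi$ and replace the second equation by $-d\xi/db=\xi/(b-a)$. The value $\varphi_0=0$ is then allowed. It gives the equilibrium equation for $w=b\xi$ as a function of $R=\xi$.

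\begin{lemma}\label{lem:orbit}
For $\varphi_0\ge0$ and $v_0>0$ there is a unique solution, called the orbit, with $(v,b\xi)\to(v_0,1)$ as $b\to\infty$. Let $(B,\infty)$ be its maximal interval of existence in the region $\{u>0,\ q>0\}$. As $b\downarrow B$, the functions $a,s$ increase to finite limits $A,S$, with $0<A\le B$. We set $(a,s)(B)=(A,S)$.
\begin{itemize}
\item[(i)] If $\varphi_0>0$, then $S^2=\Phi_{11}(A,B)$.
\item[(ii)] If $\varphi_0=0$, then $A=B$, $\xi\to\infty$, and $\xi^du$ has a limit $\beta\in(0,\infty)$.
\item[(iii)] If the data $(\varphi_0^n,v_0^n)$ converge to $(\varphi_0,v_0)$, then $(a^n,\xi^n)\to(a,\xi)$ locally uniformly on $(B,\infty)$ and $(A^n,B^n)\to(A,B)$. If also $\varphi_0>0$ and $B^n\le\lambda_n\to\lambda$, then $(a^n,s^n)(\lambda_n)\to(a,s)(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\psi=b\xi$ and $X=sb^{1-d}=\varphi_0\psi b^{-d}$ the system is
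\begin{equation}\label{vsys}
\frac{dv}{db}=-(d-1)\frac{D+vX^2/b}{K-X^2},\qquad \frac{d\psi}{db}=-\frac{v\psi}{b(b^d-v)} .
\end{equation}
By (A2), the right-hand sides and their derivatives in $(v,\psi,\varphi_0)$ are $O(\omega(b)+b^{-d-1})$ on compact sets of these variables. The equation obtained by integrating from $b=\infty$ is therefore solved by contraction on some interval $[b_0,\infty)$, uniformly for data in compact sets. This gives existence, uniqueness, and continuous dependence on $(B,\infty)$. Monotonicity follows from \eqref{bsys}, and the limits are finite because $a<b$ and $s^2<\Phi_{11}$.

(i) Suppose that $q$ has a positive limit. If $A<B$, the orbit can be continued. If $A=B$, the equation for $U$ in \eqref{ode} is regular at $s=S$ and $U(S)=0$, so $U\equiv0$. Both are impossible.

(ii) Here $q=\Phi_{11}>0$, so maximality forces $A=B$. The quantity
\[
\frac{d}{db}\ln(\xi^du)=(d-1)\frac{P-\Phi_{11}}{u\,\Phi_{11}}
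\]
is bounded near $B$. This gives the limit $\beta$, and $\xi\to\infty$ since $u\to0$.

(iii) If $A=B$, use $a^n(b_1)\le A^n\le B^n\le b_1$, valid for $b_1>B$ and large $n$, and let $b_1\downarrow B$. If $A<B$, take $a$ as independent variable:
\begin{equation}\label{asys}
\frac{db}{da}=-\frac{q}{(d-1)P},\qquad \frac{d\ln s}{da}=\frac{q}{(d-1)Pu}.
\end{equation}
This system is regular across $q=0$, where $dq/da=\Phi_{111}<0$. So the first zero of $q$ depends continuously on the data. The last assertion needs proof only for $\lambda=B$. It then follows from $a^n(b_1)\le a^n(\lambda_n)\le A^n$, the same bounds for $s^n$, and $S^n\to S$.
\end{proof}

We denote by $a_0(b)$ the orbit with $\varphi_0=0$, and its endpoint by $\lc=\lc(v_0)$. Thus
\begin{equation}\label{static}
\lc=\lim_{R\to\infty}\frac{w}{R},\qquad \beta=\lim_{R\to\infty}R^d\Big(\frac wR-w'\Big),
\end{equation}
where $w$ is the equilibrium solution with $w(0)=1$ and cavity stress $h'(v_0)$. For a stress-free cavity $\lc$ is Ball's critical stretch; see \cite[Sec.~7.5]{Ball} and \cite[Sec.~5.3]{MT}.

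\begin{lemma}[comparison]\label{lem:comp}
Consider two distinct data with $0\le\varphi_0\le\bar\varphi_0$, $\bar\varphi_0>0$ and $v_0\le\bar v_0$.
\begin{itemize}
\item[(i)] We have $a<\bar a$ and $s<\bar s$ for $b>\max(B,\bar B)$. At $b=\max(B,\bar B)$ we still have $a\le\bar a$ and $s<\bar s$.
\item[(ii)] $\bar B>\lc(v_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{bsys} the first right-hand side increases strictly with $s\ge0$, and for $s>0$ the second increases strictly with $a$.

Suppose first that $\varphi_0<\bar\varphi_0$ and $v_0<\bar v_0$. Then $a<\bar a$ and $s<\bar s$ for large $b$. At the largest $b$ where one of the two differences vanishes, the other is positive, by uniqueness. The vanishing difference then has a negative $b$-derivative, which is incompatible with its positivity for larger $b$.

For general data we obtain $a\le\bar a$ and $s\le\bar s$ by approximation. If one difference vanishes at an interior point, so does its derivative, and hence so does the other difference. The orbits, and with them the data, would coincide. Finally, for $\varphi_0>0$,
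\[
-\frac{d}{db}\ln\frac{\bar s}{s}=\frac1{b-\bar a}-\frac1{b-a}>0,
\]
so $s<\bar s$ persists at the endpoint. For $\varphi_0=0$ this is trivial.

For (ii), suppose $\bar B\le\lc$. Then $z=\bar a-a_0$ satisfies $0<z<b-a_0\to0$ as $b\downarrow\lc$. On the other hand, near $\lc$,
\[
-\frac{dz}{db}\ge(d-1)\Big[\frac{P}{\Phi_{11}}(\bar a,b)-\frac{P}{\Phi_{11}}(a_0,b)\Big]\ge-Cz ,
\]
which prevents $z$ from tending to zero.
\end{proof}

\subsection{Connection to a uniformly deformed state}

Along an orbit define, for $b\ge B$,
\[
p(b)=\Sigma(a,b)-s^2,\qquad \Sigma(a,b)=\int_0^1\Phi_{11}(b-\tau u,b)\,d\tau .
\]
Then $u\Sigma=\Phi_1(b,b)-\Phi_1(a,b)$, and $\Sigma$ is strictly decreasing in $a$. Let $\varphi_0>0$. By Lemma \ref{lem:orbit}(i),
\begin{equation}\label{pB}
p(B)=\Sigma(A,B)-\Phi_{11}(A,B)\le0,\qquad\text{with equality if and only if } A=B.
\end{equation}
If $\lambda\ge B$ and $p(\lambda)=0$, put $\sigma=s(\lambda)$ and define
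\begin{equation}\label{glue}
\varphi=sb\ \text{ along the orbit for } s\le\sigma,\qquad \varphi=\lambda s\ \text{ for } s\ge\sigma .
\end{equation}
There are two cases. If $\lambda>B$, then $a(\lambda)<\lambda$ and $\Phi_{11}(\lambda,\lambda)<\sigma^2<\Phi_{11}(a(\lambda),\lambda)$, so the front is a Lax \emph{shock}. If $\lambda=B$, then $A=B$ and $\varphi$ is $C^1$; we call this solution \emph{shock-free}.

The construction \eqref{glue} is that of \cite{PS1,MT}. The next theorem shows that it misses nothing.

\begin{theorem}\label{thm:struct}
Under (A1) and (A2), the cavitating solutions are exactly the functions \eqref{glue}.
\end{theorem}

\begin{proof}
We use the identity
\begin{equation}\label{G}
se+U\Phi_1=sG+\tfrac12s\varphi^2+\varphi M,\qquad G:=\Phi(a,b)-\tfrac12s^2a^2-Ma .
\end{equation}
For fixed $s,b,M$, the function $z\mapsto\Phi_1(z,b)-s^2z-M$ is strictly concave and so has at most two roots. If there are two, $z_-<z_+$, then $q>0$ at $z_-$ and $q<0$ at $z_+$. This function is $\partial G/\partial a$ and is positive between the roots, so $G$ is larger at $z_+$ than at $z_-$.

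For the function \eqref{glue}, $p(\lambda)=0$ makes $M$ continuous at $\sigma$. Also $G$ is continuous there or jumps upward. Hence \eqref{mom} and \eqref{ent} hold, and $\varphi$ is a cavitating solution. Conversely, let $\varphi$ be any cavitating solution.

\smallskip\noindent{\it Step 1: jumps.}
By \eqref{mom}, $M$ is locally Lipschitz. By \eqref{ent} and \eqref{G}, $sG$ is locally the sum of a Lipschitz function and a nondecreasing one. So $G$ has one-sided limits, with $G(s-)\le G(s+)$. Every essential cluster value of $a$ at a point is one of the roots above, and $G$ distinguishes these. Therefore $a$ has one-sided limits everywhere, and we take its left-continuous representative.

At a jump of $a$ we have $q(s-)>0>q(s+)$. In particular each jump has a neighborhood containing no other. A point of continuity with $q\ne0$ has a neighborhood without jumps. There the implicit function theorem shows that $a$ is $C^1$, and \eqref{ode} holds. The remaining points, at which $a$ is continuous and $q=0$, will be called sonic.

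\smallskip\noindent{\it Step 2: sonic points.}
Let $s_*$ be sonic and $a_*=a(s_*)$. Both $M$ and $b$ are differentiable at $s_*$. By concavity,
\[
M(s)-\big[\Phi_1(a_*,b(s))-s^2a_*\big]\le\big(\Phi_{11}(a_*,b(s))-s^2\big)(a(s)-a_*)=o(|s-s_*|).
\]
The left side vanishes at $s_*$, so its derivative there is zero. By \eqref{mom} this says $(a-b)P=0$. Hence $U(s_*)=0$ and $\dot b(s_*)=0$.

Every sonic point is thus a zero of $\Phi_{11}(b(s),b(s))-s^2$. This function has derivative $-2s_*\ne0$ at $s_*$, so no other sonic point lies near $s_*$. An interval without sonic points contains at most one jump, because at a jump $q$ can only pass from positive to negative. Hence \eqref{ode} holds, with $q$ of fixed sign, on a small interval on each side of $s_*$.

By \eqref{ode}, $|U|$ is nonincreasing where $q>0$ and nondecreasing where $q<0$. If $q>0$ on the right of $s_*$, or $q<0$ on the left, then $U\equiv0$ on that side. This gives $q=s_*^2-s^2$, which has the opposite sign. So $q$ passes from positive to negative at sonic points too.

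\smallskip\noindent{\it Step 3: conclusion.}
Jumps and sonic points form a closed discrete subset of $(0,\infty)$. At each of them $q$ passes from positive to negative, and it changes sign nowhere else. So there is at most one such point. On an interval free of them, $U$ vanishes either identically or nowhere. Since $U=0$ for large $s$ and $\varphi_0>0$, there is exactly one such point $\sigma$, and $\varphi=\lambda s$ for $s\ge\sigma$.

On $(0,\sigma)$ we have $q>0$, and $U>0$ because $b\to\infty$ as $s\to0$. Since $T$ increases with $v$, (A2) and the boundary condition give $v\to v_0$. Hence $\varphi$ follows the orbit with data $(\varphi_0,v_0)$. If $\sigma$ is a jump, continuity of $M$ gives $p(\lambda)=0$. If it is sonic, then $\lambda=A=B$, and $p(\lambda)=0$ by \eqref{pB}.
\end{proof}

\section{The dynamic bifurcation diagram}\label{sec:bif}

\begin{theorem}\label{thm:bif}
Let $d\ge2$, assume (A1) and (A2), and fix $v_0>0$.
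\begin{itemize}
\item[(i)] A cavitating solution with stretch $\lambda$ exists if and only if $\lambda>\lc$, and it is unique.
\item[(ii)] Its speed $\varphi_0(\lambda)$ is continuous. It tends to $0$ as $\lambda\downarrow\lc$ and to $\infty$ as $\lambda\to\infty$.
\item[(iii)] If (A3) holds, then $\varphi_0(\lambda)$ is strictly increasing, and the solution has a shock if and only if its orbit has $A<B$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:struct} we must find all $\varphi_0>0$ for which $B\le\lambda$ and $p(\lambda)=0$.

(i) Lemma \ref{lem:comp}(ii) shows that there is none if $\lambda\le\lc$. If $\varphi_0<\bar\varphi_0$ and $\lambda\ge\max(B,\bar B)$, then Lemma \ref{lem:comp}(i) gives
\begin{equation}\label{pmon}
p(\lambda)-\bar p(\lambda)\ge\bar s(\lambda)^2-s(\lambda)^2>0 ,
\end{equation}
which proves uniqueness.

Since $\varphi$ increases along an orbit and $a\ge a_0$, every orbit with $B\le\lambda$ satisfies
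\begin{equation}\label{speedbd}
\varphi_0\le\lambda\,s(\lambda)\le\lambda\sqrt{\Phi_{11}(a_0(\lambda),\lambda)} .
\end{equation}
For $\lambda>\lc$ consider the set $\{\varphi_0\ge0:\ B<\lambda,\ p(\lambda)>0\}$. It contains $0$, is open in $[0,\infty)$ by Lemma \ref{lem:orbit}(iii), and is bounded by \eqref{speedbd}. Its supremum is therefore positive and lies outside it. By Lemma \ref{lem:orbit}(iii), the orbit with this speed has $B\le\lambda$ and $p(\lambda)\ge0$. If $B<\lambda$, then $p(\lambda)=0$ because the speed is not in the set. If $B=\lambda$, then $p(\lambda)=0$ by \eqref{pB}.

(ii) Let $\lambda_n>\lc$ tend to $\lambda\ge\lc$. By \eqref{speedbd} the speeds are bounded; let $\varphi_*$ be a limit point. If $\varphi_*>0$, its orbit has $p(\lambda)=0$, so $\lambda>\lc$ and $\varphi_*=\varphi_0(\lambda)$. If $\varphi_*=0$, then $\lambda=\lc$, for otherwise $0=p^n(\lambda_n)\to\Sigma(a_0(\lambda),\lambda)>0$ along a subsequence. This proves continuity and the first limit.

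On any fixed orbit, for large $b$,
\[
b\,\Sigma\ge\Phi_1(b,b)-\Phi_1(a,b)\ge b^{d-1}\big(T(2v_0,b)-T(v,b)\big).
\]
By (A2), $\Sigma$ stays away from zero as $b\to\infty$, while $s\to0$. Hence $p(b)>0$ for large $b$, and by \eqref{pmon} $\varphi_0(\lambda)$ eventually exceeds the speed of this orbit.

(iii) We use an identity from the proof of \cite[Thm 4.1]{MT}. Differentiating $up=\Phi_1(b,b)-s^2b-M$ with the help of \eqref{mom} gives
\[
\frac{d}{ds}(up)=-\frac us\Big[s^2+\Phi_{11}(b,b)+(d-1)\Big(\Phi_{12}(b,b)+\frac{\Phi_1(a,b)-\Phi_2(a,b)}{a-b}\Big)\Big]<0 .
\]
So on each orbit $p$ has at most one zero in $[B,\infty)$. The continuous map $\lambda\mapsto\varphi_0(\lambda)$ is thus injective, hence increasing. By \eqref{pB}, the zero is $B$ exactly when $A=B$.
\end{proof}

\begin{remark}
Cavities with content are modeled in \cite{PS1,MT} by a relation $v_0=\mathcal V(\varphi_0)$. If $\mathcal V$ is positive, continuous and nondecreasing, the data remain ordered. The same proof then applies, with $\lc=\lc(\mathcal V(0))$.
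\end{remark}

\section{Necessity and absence of the precursor shock}\label{sec:shock}

\subsection{An identity along orbits}

Let $\varphi_0>0$ and set
\[
\theta=\frac2{d-1},\qquad k=2+\theta=d\theta,\qquad I=\frac{q}{s^2U^\theta}>0 .
\]
Note that $\theta<1$ exactly when $d\ge4$. The quantity $s^3u/q$ used in \cite{MT} equals $U^{1-\theta}/I$.

\begin{lemma}
Along an orbit,
\begin{equation}\label{Iode}
\frac{dI}{da}=rI+\frac{\Phi_{111}}{s^2U^\theta},\qquad r(a,b)=\frac1P\Big(\theta\,\frac{P-\Phi_{11}}{u}-\Phi_{112}\Big),
\end{equation}
and $r$ is bounded when $(a,b)$ ranges in a compact subset of $(0,\infty)^2$. Consequently, for $0<s_1<s<S$ and $E=\exp\big(-\int_{a|_{s_1}}^{a}r\,da\big)$,
\begin{equation}\label{Iint}
(EI)\big|_{s}+\int_{U|_s}^{U|_{s_1}}E\,\frac{|\Phi_{111}|}{s^3}\,\frac{dU}{U^\theta}=I\big|_{s_1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{asys} and $dU=-s\,da$,
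\[
\frac{d\ln q}{da}=\frac{\Phi_{111}}q-\frac{\Phi_{112}}P-\frac{\theta s^2}{Pu},\qquad
\frac{d\ln s^2}{da}=\frac{\theta q}{Pu},\qquad \frac{d\ln U}{da}=-\frac1u .
\]
Combining these with $q+s^2=\Phi_{11}$ gives \eqref{Iode}. The bound on $r$ holds because $P-\Phi_{11}$ is $C^1$ and vanishes on the diagonal. Integration gives \eqref{Iint}.
\end{proof}

\subsection{The critical dimension}

Fix $v_0$. Let $\lc,\beta$ be given by \eqref{static}, and put
\[
c=\sqrt{\Phi_{11}(\lc,\lc)},\qquad \kappa=-\Phi_{111}(\lc,\lc)>0,\qquad j=\lambda-\dot\varphi(\sigma-).
\]

\begin{theorem}\label{thm:shock}
Assume (A1) and (A2).
\begin{itemize}
\item[(i)] If $d=2,3$, every cavitating solution has a shock. As $\lambda\downarrow\lc$,
\[
\frac{j}{\varphi_0^4}\to\frac{3\kappa\beta^2}{2c^6}\quad(d=2),\qquad\qquad
\varphi_0^3\ln j\to-\frac{c^5}{\kappa\beta}\quad(d=3).
\]
\item[(ii)] If $d\ge4$, there is $\lambda_1>\lc$ such that the solution is shock-free for $\lc<\lambda<\lambda_1$. For these stretches $\varphi\in C^2(0,\infty)$, and
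\[
\varphi(s)-\lambda s\sim C(\sigma-s)^{(d+1)/2}\quad\text{as } s\uparrow\sigma,\qquad C=C(\lambda)>0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
If $A=B$, then $U\to0$ as $s\to S$, while $E|\Phi_{111}|/s^3$ stays away from zero. For $\theta\ge1$ the integral in \eqref{Iint} would diverge, contradicting $I>0$. So for $d=2,3$ there is always a shock.

Now let $d\ge2$ be arbitrary and let $\lambda\downarrow\lc$, so that $\varphi_0\to0$. Since $a_0(\lambda)\le a(\lambda)\le\lambda$ and $\sigma^2=\Sigma(a(\lambda),\lambda)$, we have $j\to0$ and $\sigma\to c$. Fix $s_1\in(0,c)$.

\smallskip\noindent{\it Step 1: the state at $s=s_1$.}
We claim that
\begin{equation}\label{match}
\varphi_0^k\,I\big|_{s_1}\to c^2\beta^{-\theta}.
\end{equation}
Take $b_1>\lc$ close to $\lc$, and put $\eta=b_1-a_0(b_1)$. By Lemma \ref{lem:orbit}(iii), at $b=b_1$ we have $s\to0$, and
\[
\varphi_0^kI=q\,(\xi^du)^{-\theta}
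\]
converges to the value of the right side on the equilibrium orbit. That value tends to $c^2\beta^{-\theta}$ as $b_1\downarrow\lc$.

For $B<b<b_1$ we have $a_0(b_1)<a<b<b_1$, so $(a,b)$ lies within $O(\eta)$ of $(\lc,\lc)$. If $\eta$ is small, it follows that $q\ge\frac12(c^2-s_1^2)$ as long as $s\le s_1$. By \eqref{Iode}, $|d\ln I/da|\le C(s_1)$ on this arc, so $\ln I$ changes by at most $C(s_1)\eta$ between $b=b_1$ and $s=s_1$. Letting first $\varphi_0\to0$ and then $b_1\downarrow\lc$ proves \eqref{match}.

The same argument shows that $(a,b)\to(\lc,\lc)$ uniformly on $s_1\le s<S$. In particular $q|_{s_1}\to c^2-s_1^2$. By \eqref{match}, $U_1:=U|_{s_1}$ then lies between two positive multiples of $\varphi_0^d$.

\smallskip\noindent{\it Step 2: from $s_1$ to the front.}
On $[s_1,S)$ we have $E\to1$ and $|\Phi_{111}|\to\kappa$ uniformly. Thus \eqref{Iint} reads
\begin{equation}\label{outer}
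(1+o(1))\,I\big|_s+(\kappa+o(1))\int_{U|_s}^{U_1}\frac{dU}{s^3U^\theta}=\big(c^2\beta^{-\theta}+o(1)\big)\varphi_0^{-k}.
\end{equation}
If there is a shock, then just behind it $U=\sigma j$ and $q=\Phi_{11}-\Sigma=(\frac\kappa2+o(1))j$. Hence
\begin{equation}\label{Ishock}
I\big|_\sigma=\Big(\frac{\kappa}{2c^3}+o(1)\Big)(\sigma j)^{1-\theta}.
\end{equation}

\smallskip\noindent{\it Step 3: $d=2,3$.}
Take $s=\sigma$ in \eqref{outer}. By the mean value theorem we may replace $s^{-3}$ in the integral by $\tilde s^{-3}$ for some $\tilde s\in[s_1,\sigma]$. For $d=2$ we have $\theta=2$, $k=4$ and $U_1^{-1}=o(\varphi_0^{-4})$, so
\[
\Big(\frac\kappa{2c^3}+\frac{\kappa}{\tilde s^3}+o(1)\Big)\frac1{\sigma j}=\big(c^2\beta^{-2}+o(1)\big)\varphi_0^{-4}.
\]
For $d=3$ we have $\theta=1$, $k=3$ and $\ln U_1=o(\varphi_0^{-3})$, so
\[
\Big(\frac{\kappa}{\tilde s^3}+o(1)\Big)\ln\frac1j=\big(c^2\beta^{-1}+o(1)\big)\varphi_0^{-3}.
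\]
Since $s_1$ may be taken arbitrarily close to $c$, (i) follows.

\smallskip\noindent{\it Step 4: $d\ge4$.}
Now $\theta<1$, and the integral in \eqref{outer} is $O(U_1^{1-\theta})=o(1)$. So $I\ge1$ on $[s_1,S)$ when $\lambda$ is close to $\lc$. A shock would give $I|_\sigma\to0$ by \eqref{Ishock}. Hence the solution is shock-free and $\sigma=S$.

Fix such a $\lambda$. By \eqref{Iint}, $I$ has a finite positive limit as $s\uparrow\sigma$, so $q/U^\theta$ has one too. Then \eqref{ode} gives $\dot a=O(U^{1-\theta})\to0$, so $\varphi$ is $C^2$. Also $\dot b\to0$, and therefore $\dot q\to-2\sigma$. It follows that $U\sim C'(\sigma-s)^{(d-1)/2}$ with $C'>0$. Integrating $\dot b=-U/s^2$ completes the proof.
\end{proof}

\begin{corollary}
Let $d\ge4$, $h'(v_0)=0$ and $\lc<\lambda<\lambda_1$. Then the data $y=\lambda x$, $y_t=0$ admit, besides $y=\lambda x$, a weak solution of \eqref{pde} that is $C^2$ for $x\ne0$, $t>0$, and conserves energy.
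\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:shock}(ii) with Section \ref{app:energy}, taking $j=0$ in \eqref{energy}.
\end{proof}

\subsection{Large stretches in dimensions $d\ge4$}

In this subsection $d\ge4$ and $\Phi$ has the form \eqref{H}, with $g\in C^3[0,\infty)$, $h\in C^3(0,\infty)$ and $h'(\infty)=\infty$, as in \cite{MT}. Then (A1)--(A3) hold. Define
\[
\mathcal M=\int_1^\infty v^k|h'''(v)|\,dv,\qquad
\cF(v_0,V)=\int_{v_0}^V\frac{v^k|h'''(v)|}{(1-v/V)^\theta}\,dv .
\]
If $\mathcal M<\infty$, then $h_\infty:=h''(\infty)>0$. Indeed, otherwise $h''(v)\le\mathcal Mv^{-k}$ for $v\ge1$, and $h'$ would be bounded above.

\begin{theorem}\label{thm:large}
Exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] $g'''\not\equiv0$ or $\mathcal M=\infty$. Then, for every $v_0$, the solution has a shock for all large $\lambda$.
\item[(ii)] $g'''\equiv0$ and $\cF(1,\cdot)$ is bounded on $(1,\infty)$. Then, for every large $v_0$, the solution is shock-free for all $\lambda>\lc$. It suffices that $\cF(v_0,V)<v_0^kh''(v_0)$ for all $V>v_0$.
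\item[(iii)] $g'''\equiv0$, $\mathcal M<\infty$, and $\cF(1,\cdot)$ is unbounded. Then, for every large $v_0$, the stretches with a shock and the stretches without one both form unbounded sets.
\end{itemize}
\end{theorem}

\begin{proof}
The cases are exclusive and exhaustive because $\cF(1,V)\ge\int_1^Vv^k|h'''|\,dv$. Write $[g']=(g'(b)-g'(a))/(b-a)$, so that $0<[g']\le g''(a)\le g''(0)$. We have
\[
\Phi_{11}=g''(a)+b^{2d-2}h''(v),\qquad P=[g']+vb^{d-2}h''(v),\qquad \Phi_{112}=b^{2d-3}(2h''+vh''').
\]
With $X=sb^{1-d}$ as before, set
\begin{gather*}
\gamma=b[g']-ag''(a),\qquad Y=b^{2-2d}q=h''(v)+b^{2-2d}g''(a)-X^2,\\
m=\varphi^{d-1}U/\varphi_0^d,\qquad N=\varphi_0^ka^kI=v^kYm^{-\theta}.
\end{gather*}
At the cavity $m=1$ and $N=N_0:=v_0^kh''(v_0)$. From \eqref{asys} we obtain
\[
\frac{dv}{da}=b^{d-2}\,\frac{bP-aq}{P},\qquad \frac{d\ln m}{da}=-\frac{bP-aq}{bPu},\qquad bP-aq=\gamma+as^2 .
\]
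Hence
\begin{equation}\label{vm}
Y\frac{dv}{db}=-(d-1)b^{-d}(\gamma+as^2),\qquad d\ln m=-\frac{dv}{b^d-v}.
\end{equation}
Substitution in the formula for $r$ gives
\[
r+\frac ka=\tilde r-\frac{ab^{3d-4}h'''}{P},\qquad
\tilde r:=\frac1P\Big(\frac{k[g']}a+\theta\,\frac{[g']-g''(a)}u\Big)\le\frac{k\,g''(0)}{aP}.
\]
The term in $h'''$ combines with $\Phi_{111}/q=(g'''+b^{3d-3}h''')/q$ to produce $dv/da$, and \eqref{Iode} becomes
\begin{equation}\label{Node}
dN=\tilde rN\,da-m^{-\theta}\big(v^k|h'''(v)|\,dv+a^kb^2|g'''(a)|\,da\big).
\end{equation}

\smallskip\noindent{\it Step 1: orbits with large $B$.}
Fix $v_0$, on which constants may depend. We first show that $v$ increases along the orbit if $B$ is large, that is, $\gamma+as^2>0$. This is clear where $s^2\ge g''(0)$.

On the initial arc where $s^2\le g''(0)$, and as long as $v\le2v_0$, we have $Y\ge\frac12h''(2v_0)$ and $|\gamma+as^2|\le2g''(0)b$. By \eqref{vm}, $v-v_0\le CB^{2-d}<v_0$. So $v<2v_0$ on the whole of this arc. Then $a\le2v_0B^{1-d}$ is small, and $\gamma\ge g'(1)-g'(a)-ag''(0)>0$. This proves the claim, and by \eqref{vm} it follows that $m\le1$.

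Consider now an initial arc on which $h''(v)\ge h_*>0$. Since $da/a=dv/v+(d-1)|db|/b$,
\[
\int\max(\tilde r,0)\,da\le\frac{k\,g''(0)}{h_*}\int\frac1{vb^{d-2}}\Big(\frac{dv}v+(d-1)\frac{|db|}b\Big)\le\frac{CB^{2-d}}{h_*}.
\]
If $B$ is large enough, depending on $h_*$, then \eqref{Node} gives at each point of the arc
\begin{equation}\label{upper}
N+\int m^{-\theta}\big(v^k|h'''|\,dv+a^kb^2|g'''|\,da\big)\le2N_0 ,
\end{equation}
the integral being taken from the cavity to that point.

\smallskip\noindent{\it Step 2: case (i).}
Suppose there are shock-free solutions with arbitrarily large $\lambda$. On their orbits $B=\lambda$, the variable $v$ runs from $v_0$ to $\lambda^d$, and $a$ runs from $0$ to $\lambda$. Applying \eqref{upper} on the arc $v\le V_1$, with $h_*=h''(V_1)$, gives $\int_{v_0}^{V_1}v^k|h'''|\,dv\le2N_0$ for every $V_1$. So $\mathcal M<\infty$. We may then apply \eqref{upper} to the whole orbit, with $h_*=h_\infty$, and obtain $\lambda^2\int_0^\lambda a^k|g'''|\,da\le2N_0$. Hence $g'''\equiv0$. This proves (i).

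\smallskip\noindent{\it Step 3: case (ii).}
From now on $g''\equiv\mu$ is constant. Then $\gamma=\mu u>0$ and $\tilde r>0$. On every orbit, $v$ increases from $v_0$ to $V:=AB^{d-1}$. Since $b^d\ge V$, \eqref{vm} gives
\[
m\ge\frac{V-v}{V-v_0}\ge1-\frac vV .
\]
If the solution has a shock, then $A<B$ by Theorem \ref{thm:bif}(iii). At the end of the orbit $m>0$ and $q=0$, so $N=0$. By \eqref{Node},
\begin{equation}\label{lower}
\text{a shock implies}\qquad N_0\le\int_{v_0}^Vv^k|h'''|\,m^{-\theta}\,dv\le\cF(v_0,V).
\end{equation}
This proves (ii), since $N_0\ge h_\infty v_0^k\to\infty$ as $v_0\to\infty$, and $\cF(v_0,V)\le\cF(1,V)$ for $v_0\ge1$.

\smallskip\noindent{\it Step 4: case (iii), shock-free stretches.}
By Fubini's theorem, $L^{-1}\int_L^{2L}\cF(1,V)\,dV\le2^\theta\mathcal M/(1-\theta)$ for $L\ge1$. Therefore
\[
\mathcal M\le\ell:=\liminf_{V\to\infty}\cF(1,V)<\infty .
\]
Let $v_0\ge1$ be so large that $N_0>\ell$. Suppose that there is a shock for all large $\lambda$, or equivalently for all large $\varphi_0$. By Lemma \ref{lem:orbit}(iii), $V$ is a continuous function of $\varphi_0$. By \eqref{lower}, for large $\varphi_0$ it avoids a sequence of values tending to infinity. So $V$ stays bounded as $\varphi_0\to\infty$.

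On the other hand $B\to\infty$, since $\varphi_0^2\le B^2S^2\le B^2(\mu+B^{2d-2}h''(v_0))$. By \eqref{vm}, $|\ln m|\le V/(B^d-V)\to0$. Now \eqref{lower} gives $N_0\le\mathcal M\le\ell$, a contradiction.

\smallskip\noindent{\it Step 5: case (iii), stretches with a shock.}
Keep $v_0$ fixed and consider a shock-free solution with $V=\lambda^d$ large. By \eqref{upper} and $m\le1$, we have $Y\le2N_0v^{-k}$. Hence $X^2\to h_\infty$ uniformly on $V/2\le v\le V$ as $V\to\infty$. On this range \eqref{vm} gives
\[
\Big|\frac{d\ln b}{d\ln v}\Big|\le\frac Y{X^2}\le\frac1d .
\]
Thus $V\le b^d\le V^2/v$, and so $V-v\le b^d-v\le3(V-v)$. Since
\[
\varphi_0^d\,m=X^d\,b^{d(d-1)}(b^d-v),
\]
comparison with the value at $v=V/2$, where $m\le1$, shows that $m\le C(1-v/V)$. For $v\le V/2$ this bound is immediate from $m\le1$.

Inserting it in \eqref{upper} gives $\cF(v_0,\lambda^d)\le C$, and hence $\cF(1,\lambda^d)\le C'$, for all large shock-free $\lambda$. But $\cF(1,\cdot)$ is locally bounded and unbounded, so this fails along a sequence $\lambda\to\infty$. The solutions with those stretches exist by Theorem \ref{thm:bif}, and they have a shock.
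\end{proof}

\begin{remark}
All three cases occur for stress-free cavities.

The energy $g=\frac12z^2$, $h=(v-1)\ln v$, used for the computations in \cite{MT}, belongs to case (i).

For \eqref{example} we have $v_0=1$, $h''(1)=18$ and $h'''=-6v^{-4}$. The substitution $z=1/v$ and the bound $\theta\le\frac23$ give
\[
\cF(1,V)=6\int_{1/V}^1(z-1/V)^{-\theta}\,dz<\frac6{1-\theta}\le18 ,
\]
so the criterion in (ii) is met.

For case (iii) take $g=\frac12z^2$, $h''(\infty)=1$ and $h'''=-6v^{-4}-v^{-k}\sum_{n\ge2}\chi_n(v)$. Here $\chi_n\ge0$ is continuous, is supported in $[n-4^{-n/\theta},n]$, and has integral $2^{-n}$. Then $\mathcal M<\infty$ and $\cF(1,n)\ge2^n$. Adding a linear function to $h$ makes any prescribed $v_0$ stress free.
\end{remark}

\section{Conclusions, open problems}

Within the radial self-similar class, and for a given cavity stress, the entropy solutions with a cavity form a single branch over $(\lc,\infty)$. Dynamic and static cavitation therefore occur for the same stretches. The necessity of a shock comes down to the divergence of $\int_0U^{-2/(d-1)}\,dU$. Dimension three is the borderline case, which accounts for its exponentially weak shocks. In higher dimensions a stress-free cavity can open with no dissipation, and then no criterion based on the loss of mechanical energy separates it from the uniform state.

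Several questions are not answered here. Theorem \ref{thm:large} covers only the energies \eqref{H}, and in its case (i) we have not shown that the transition to a shock happens only once. Our uniqueness statement does not extend to solutions that fail to be radial or self-similar, and we do not address stability. Finally, the sign of $\Phi_{111}$ is used throughout; without it one expects composite waves.

\section{Appendix}

\subsection{Stored energies}\label{app:energies}

We verify (A1)--(A3) for
\[
\Phi=\sum_{l=1}^{d-1}\ \sum_{|J|=l}g_l\Big(\prod_{i\in J}v_i\Big)+h(v_1\cdots v_d),
\]
where $J$ runs over subsets of $\{1,\dots,d\}$, $h\in C^3(0,\infty)$, $g_l\in C^3[0,\infty)$, and
\[
h''>0>h''',\qquad g_l''\ge0\ge g_l''',\qquad \int_1^\infty|g_l'(z)|\,z^{-d/l}\,dz<\infty .
\]
For $l=1$ the integral condition is automatic if $d\ge3$. If $d=2$ it allows growth $z^\alpha$ for any $\alpha<2$, whereas hypothesis (H3) of \cite{MT} allows only linear growth. Hypothesis (H5) of \cite{MT} is not needed.

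Consider the term with $f=g_l$, or with $f=h$ and $l=d$. Put $z=ab^{l-1}$, $\zeta=b^l$, $[f']=(f'(\zeta)-f'(z))/(\zeta-z)$, $m_l=\binom{d-2}{l-2}$ and $n_l=\binom{d-2}{l-1}$. Its contributions are
\begin{align*}
\Phi_1&=(m_l+n_l)\,b^{l-1}f'(z),\\
\Phi_2&=m_l\,ab^{l-2}f'(z)+n_l\,b^{l-1}f'(\zeta),\\
P&=m_l\,b^{l-2}zf''(z)+n_l\,b^{2l-2}[f'],\\
\Phi_{12}(b,b)+\frac{\Phi_1-\Phi_2}{a-b}&=m_l\,b^{l-2}\big(f'(\zeta)-f'(z)+\zeta f''(\zeta)\big)+n_l\,b^{2l-2}[f'],\\
D&=n_l\,b^{2l-2-d}\big(b[f']-af''(z)\big).
\end{align*}
These formulas give (A1) and (A3). The term $l=d$ contributes $h'(v)$ to $T$ and nothing to $D$.

For $l<d$ the contribution to $T$ is $(m_l+n_l)b^{l-d}f'(vb^{l-d})$. It tends to zero together with two $v$-derivatives, and its $b$-derivative is $O(b^{-2})$. By concavity of $f'$ we have $0\le[f']\le(f'(\zeta)-f'(0))/\zeta$, and also $\partial_a[f']=([f']-f''(z))/(b-a)$. Hence
\[
|D|+|D_v|\le Cb^{l-1-d}\big(f'(b^l)-f'(0)\big)+Cb^{-3}.
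\]
The substitution $\zeta=b^l$ shows that the right side is integrable at infinity. This gives (A2).

\subsection{Behavior at the cavity and the energy balance}\label{app:energy}

Direct differentiation gives
\[
D-\frac{T_b}{d-1}=b^{-d}\,\frac{b\Phi_2-a\Phi_1}{b-a},\qquad
\partial_b\Phi\big|_v=(d-1)\frac{b\Phi_2-a\Phi_1}{b},\qquad \partial_v\Phi\big|_b=T .
\]
By (A2), along an orbit as $b\to\infty$,
\[
\Phi_1=O(b^{d-1}),\qquad \Phi_2=O(b^d\omega+b^{-1}),\qquad |\Phi|\le C+C\int_{b_0}^bz^d\omega(z)\,dz=o(b^d).
\]
Near $s=0$ the measure $s^{d-1}ds$ is comparable to $b^{-d-1}|db|$. So $\nabla y$ and the stress are locally integrable in $\RR^d$, and by Fubini's theorem so is the energy. On a small sphere $|x|=R$ the traction is $\Phi_1x/R$, with $R^{d-1}\Phi_1$ bounded. Since $x/R$ has mean zero, the integral of the traction against a test function is $O(R)$. Thus \eqref{pde} holds in distributions across $x=0$.

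On $(0,\sigma)$, equality in \eqref{ent} reads
\[
\frac d{ds}\big(s^de+s^{d-1}U\Phi_1\big)=d\,s^{d-1}e .
\]
The expression in parentheses tends to $\varphi_0^dh'(v_0)$ as $s\to0$. Let $c_d$ be the volume of the unit ball. Integrating and using $p(\lambda)=0$, we find
\begin{multline}\label{energy}
\int_{\RR^d}\Big(\tfrac12|y_t|^2+W(\nabla y)-\Phi(\lambda,\lambda)\Big)dx=-c_d(\varphi_0t)^dh'(v_0)\\
+c_d(\sigma t)^d\Big[\frac j2\big(\Phi_1(\lambda-j,\lambda)+\Phi_1(\lambda,\lambda)\big)-\int_{\lambda-j}^\lambda\Phi_1(z,\lambda)\,dz\Big].
\end{multline}
For a stress-free cavity this is the formula of \cite[Thm 7.2]{PS1}. The bracket is negative if $j>0$, by concavity of $\Phi_1(\cdot,\lambda)$, and zero if $j=0$.

\end{document}
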